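\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title[Projective codes beyond semidefinite programming]{Bounds for projective codes beyond semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove closed-form upper bounds for projective codes, which determine
$A_q(n,d)$ asymptotically when $q$ or $d$ is large. Using integrality we then
improve on the semidefinite programming bound. In particular,
$A_q(7,4)\leq q^8+q^6+q^5+q^4+q^3+q^2+2$, with equality if and only if a
$q$-analog of the Fano plane exists.
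\end{abstract}

\maketitle

\section{Introduction}

A network whose nodes forward random linear combinations of packets transmits a
vector space rather than a list of vectors. Following Koetter and Kschischang
\cite{KK}, errors in such a network are corrected with \emph{projective codes}.
These are sets $\C$ of subspaces of $\F_q^n$, measured by the distance
\[
d_S(U,W)=\dim U+\dim W-2\dim(U\cap W).
\]
Let $A_q(n,d)$ be the largest size of a projective code with minimal distance at
least $d$. Let $A_q(n,k,d)$ be the same maximum for codes inside the Grassmann
space $\mathcal{G}_q(n,k)$ of $k$-dimensional subspaces. We write
$[m]=(q^m-1)/(q-1)$ and $\qb{m}{j}$ for the $q$-ary binomial coefficient.
Throughout the paper,
\[
k=\lfloor n/2\rfloor,\qquad \delta=\lceil d/2\rceil,\qquad t=k-\delta+1 .
\]

\subsection{Bounds for Grassmann codes}

The anticode bound \cite{WXS} states that $A_q(n,j,2\delta)\leq B_j$, where
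\[
B_j=B_{n-j}=\qb{n}{j-\delta+1}\Big/\qb{j}{j-\delta+1}\qquad(\delta\leq j\leq n/2)
\]
and $B_j=B_{n-j}=1$ for $j<\delta$. We abbreviate $B=B_k$. Schmidt and Wei\ss{}
\cite[Theorem 3.1]{SW} proved that $B_j$ is exactly the value of Delsarte's linear
program. The bound is attained precisely by $q$-Steiner systems. One such system
would be a \emph{$q$-Fano plane}: a set of planes of $\F_q^7$ covering every line
exactly once. Its existence is open for every $q$, see \cite{Kurz}. Here and
below, points, lines, planes and solids have dimension $1,2,3,4$.

\subsection{Bounds for $A_q(n,d)$}

Etzion and Vardy \cite{EV} bounded $A_q(n,d)$ by a linear program. Bachoc,
Passuello and Vallentin \cite{BPV} improved on it by reducing the theta number
$\vartheta'$ of projective space to a small semidefinite program, which they
solved numerically. Honold, Kiermaier and Kurz settled the cases $d\geq n-1$
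\cite{HKK1} and gave Johnson-type bounds \cite{HKK2}. Their estimates for general
parameters \cite[Theorem 2.5]{HKK1} leave a gap of a factor about $2$ when $n$ is
odd. Heinlein and Ihringer \cite{HI} extended the computations of \cite{BPV}. They
obtained $A_2(7,4)\leq 388$ and, for $q\leq101$,
\begin{equation}\label{HIbound}
A_q(7,4)\leq B+q^4-2q^3+3q^2-4q+4 ,
\end{equation}
and they conjectured that the restriction on $q$ is unnecessary.

Codewords whose dimensions differ by at least $d$ never conflict. So, for even
$d$, the natural extension of the anticode bound to projective space is
\begin{equation}\label{goal}
A_q(n,d)\leq\sum_{\substack{0\leq j\leq n\\ j\equiv k \bmod d}}B_j .
\end{equation}
For $d=2$ this holds with equality \cite{AA}, \cite[Theorem 3.4]{HKK1}.

\smallskip
\emph{In this paper we prove \eqref{goal} exactly or up to a small error, also in
cases where the semidefinite program is too weak to give it.}
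\smallskip

More precisely, let $d$ be even with $4\leq d\leq 2k-2$.
\begin{itemize}
\item If $n$ is even, \eqref{goal} holds, and its right hand side is the exact
value of the program of \cite{BPV} (Theorem \ref{even}).
\item If $n$ is odd, $A_q(n,d)\leq(1+2q^{-d})B$ (Theorem \ref{odd}). This
completes the asymptotic determination of $A_q(n,d)$ for $q^d\to\infty$ and all
parities of $n$ and $d$ (Corollary \ref{asym}).
\item For every $q$ we have $A_q(7,4)\leq B+1$, with equality if and only if a
$q$-Fano plane exists (Theorem \ref{seven}). This proves and strengthens the
conjecture \eqref{HIbound}. The key inequality holds whenever $n=2d-1$
(Theorem \ref{two}).
\item If $n$ is odd and large, with $q$ and $n-d$ fixed, then $A_q(n,d)<B$, with an
explicit second order term (Theorem \ref{large}).
\end{itemize}
We do not prove \eqref{goal} for all odd $n$. Nor do we determine the asymptotics
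when $q$ and $d$ are both fixed, a problem which is open already for
$A_q(n,k,d)$.

The gain over semidefinite programming comes from inequalities such as
$z(z-1)\geq0$ for integers $z$. This device goes back to Bose and Bush \cite{BB},
and Drake and Freeman \cite{DF} applied it to partial spreads.

\subsection{Organization of the paper}

Section \ref{sec2} treats even $n$ by packing arguments. In Section \ref{sec3} we
derive a semidefinite inequality for odd $n$ in closed form. Section \ref{sec4}
strengthens it by integrality, and Section \ref{sec5} lists numerical
consequences.

\section{Elementary bounds for projective codes}\label{sec2}

For a code $\C$, let $\C_j$ be the set of codewords of dimension $j$, and let
$x_j=|\C_j|$. The map $U\mapsto U^\perp$ is an isometry which exchanges $x_j$ and
$x_{n-j}$. A code of distance $2\delta$ has at most one word of dimension less
than $\delta$. We will use
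\begin{gather}
\frac{B_{j-1}}{B_j}=\frac{[j]}{[n-j+\delta]}<q^{-(n-2j+\delta)}
\qquad(\delta\leq j\leq n/2),\label{ratio}\\
q^{t(n-k)}\leq A_q(n,k,2\delta)\leq B\leq
q^{t(n-k)}\prod_{i\geq\delta}(1-q^{-i})^{-1}.\label{mrd}
\end{gather}
The lower bound in \eqref{mrd} is given by the lifted Gabidulin codes \cite{KK}.
The words of even dimension in a code of distance $2\delta-1$ form a code of
distance $2\delta$, and so do the words of odd dimension. Hence
\begin{equation}\label{parity}
A_q(n,2\delta-1)\leq 2A_q(n,2\delta).
\end{equation}

\subsection{Two packing inequalities}

The first inequality below is a weakened form of a constraint of Etzion and Vardy
\cite{EV}.

\begin{Lemma}\label{pack}
Let $2\leq\delta\leq b\leq n/2$. Every code of distance $2\delta$ satisfies
\begin{align}
x_b+4\sum_{l=1}^{\delta-1}x_{b-2l}&\leq B_b,\label{packE}\\
x_b+\frac{B_b}{B_{b-1}}\sum_{l=0}^{\delta-1}x_{b-1-2l}&\leq B_b.\label{packO}
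\end{align}
\end{Lemma}

\begin{proof}
Let $s=b-\delta+1$ and let $T$ be a uniformly random $s$-space. For a space $W$ of
dimension $b-2l$, let $p_l$ be the probability that $d_S(T,W)\leq\delta-1$, that
is, $\dim(T\cap W)\geq s-l$. Then $p_0=1/B_b$. We claim that $p_l\geq4p_0$ for
$1\leq l\leq\delta-1$.

If $l\geq s$, then $p_l=1$ and $B_b\geq4$. Otherwise we count the $T$ with
$\dim(T\cap W)=s-l$ and get
\[
\frac{p_l}{p_0}\geq q^{l(\delta-1-l)}\qb{b-2l}{s-l}\qb{n-b+2l}{l}\Big/\qb{b}{s}.
\]
For $l=1$ the right hand side is
\[
q^{\delta-2}\,\frac{[s][\delta-1]}{[b-1]}\,\frac{[n-b+2]}{[b]}\geq q^\delta\geq4 .
\]
For $l\geq2$ it exceeds $q^{l(\delta-1+l)}/4\geq4$, by the standard estimate
$q^{j(m-j)}\leq\qb{m}{j}<4q^{j(m-j)}$. This proves the claim. The ball of radius
$\delta-1$ around $T$ contains at most one codeword, and taking expectations gives
\eqref{packE}.

Now let $T'$ be a random hyperplane of $T$. Consider the $b$-spaces containing
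$T$ together with the spaces within distance $\delta-1$ of $T'$. This set has
diameter at most $2\delta-1$, so it contains at most one codeword. It contains a
given $b$-space with probability at least $1/B_b$. It contains a given
$(b-1-2l)$-space with probability at least $1/B_{b-1}$: for $b>\delta$ apply the
claim to $b-1$, and for $b=\delta$ the probability is $1$. This gives
\eqref{packO}.
\end{proof}

\subsection{Even ambient dimension}

Recall that the bound $\vartheta'$ of \cite{BPV} is the maximum of
$\sum_{U,W}F(U,W)$ over all positive semidefinite matrices $F$, indexed by the
subspaces of $\F_q^n$, with nonnegative entries, trace $1$, and $F(U,W)=0$ for
$0<d_S(U,W)<d$.

\begin{Thm}\label{even}
If $n$ and $d$ are even and $4\leq d\leq n$, then
\[
A_q(n,d)\leq\vartheta'=\sum_{j\equiv k\bmod d}B_j .
\]
\end{Thm}

\begin{proof}
By \eqref{ratio} we have $B_b/B_{b-1}\geq4$. So the average of \eqref{packE} and
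\eqref{packO} gives $x_b+2\sum_{i=1}^{d-1}x_{b-i}\leq B_b$. For $b=k$, we average
this with its dual and get $\sum_{|i|<d}x_{k+i}\leq B_k$. For $b=k-d,k-2d,\dots$
we get $\sum_{i=0}^{d-1}x_{b-i}\leq B_b$, which is also true when
$0\leq b<\delta$. Adding these inequalities and their duals to the central one
proves \eqref{goal}.

We only used that a set of diameter less than $d$ contains at most one codeword.
So the sum $S=\sum_{j\equiv k}B_j$ also bounds the fractional packing number, and
hence $\vartheta'$ \cite{Lovasz}.

Conversely, by \cite{SW} the program restricted to $X_j=\mathcal{G}_q(n,j)$ has a
$GL_n(\F_q)$-invariant solution $F_j$ of value $B_j$. The all-one vector is an
eigenvector of $F_j$, so $F_j-B_j|X_j|^{-2}J\succeq0$, where $J$ is the all-one
matrix. Let $v$ equal $B_j/|X_j|$ on $X_j$ for $j\equiv k\bmod d$, and $0$
elsewhere. Then
\[
F=\frac1S\Big(vv^{\sf T}+\bigoplus_{j\equiv k}B_j\big(F_j-B_j|X_j|^{-2}J\big)\Big)
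\]
is feasible and has value $S$.
\end{proof}

\section{Semidefinite bounds in odd ambient dimension}\label{sec3}

From now on $n=2k+1$, $\delta\geq2$ and $t\geq2$, unless stated otherwise.

\subsection{The duality operator}

We work with real functions on $\mathcal{G}_q(n,t)$ and the standard inner
product. Let $\one_U$ be the characteristic function of the $t$-subspaces of $U$,
and let $\one$ be the constant function. For a $(t-1)$-space $A$, let
$(Df)(A)=\sum_{T\supset A}f(T)$, and put $\Delta=D^{\sf T}D/[\delta]^2$. The matrix
$D^{\sf T}D-[t]I$ is the adjacency matrix of the Grassmann graph. So the
eigenvalues of $\Delta$ are \cite[Section 9.3]{BCN}
\[
\lambda_i=q^i[t-i][n-t-i+1]/[\delta]^2\qquad(0\leq i\leq t),
\]
where the eigenspace of $\lambda_0$ is spanned by $\one$. We will often use the
identity
\begin{equation}\label{id}
[i+j]^2=q^i[j]^2+[i][i+2j].
\end{equation}
It gives $q^t+\lambda_i=q^i[k+1-i]^2/[\delta]^2$, which decreases with $i$. We set
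\[
R_0=[k+1]/[\delta],\qquad R_1=\sqrt q\,[k]/[\delta].
\]

\begin{Lemma}\label{R}
There is a symmetric matrix $R$ such that $R\one_U=\one_{U^\perp}$ for all
$k$-spaces $U$. It satisfies $R^2=q^tI+\Delta$, $R\one=R_0\one$, and
$\|Rf\|\leq R_1\|f\|$ for $f\perp\one$. Moreover,
$R(\gamma^{-\sf T}T',\gamma T)=R(T',T)$ for $\gamma\in GL_n(\F_q)$.
\end{Lemma}

\begin{proof}
If two $k$-spaces $U,U'$ meet in dimension $j$, their duals meet in dimension
$j+1$. Therefore
\[
\langle\one_{U^\perp},\one_{U'^\perp}\rangle=\qb{j+1}{t}
=q^t\qb{j}{t}+\qb{j}{t-1}=\langle\one_U,(q^tI+\Delta)\one_{U'}\rangle .
\]
The functions $\one_U$ span the whole space, since $t\leq k\leq n-t$
\cite{Kantor}. Hence $R$ is well defined and unique, and
$R^{\sf T}R=q^tI+\Delta$. The invariance follows from
$(\gamma U)^\perp=\gamma^{-\sf T}U^\perp$. It shows that $R(T',T)$ depends only on
the rank of the standard pairing on $T'\times T$, so $R$ is symmetric. Summing
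$R\one_U=\one_{U^\perp}$ over all $U$ gives $R\one=R_0\one$. The norm bound follows
from $q^t+\lambda_1=R_1^2$.
\end{proof}

\subsection{An inequality for the middle dimensions}

Let $\C$ be a code of distance $2\delta$. We define
\[
\Lambda=B-x_k,\qquad h=\one-\sum_{U\in\C_k}\one_U,\qquad
\psi_i=\sum_{W\in\C_{k+i}}\one_{W^\perp}\quad(i=1,2).
\]
The distance condition has the following consequences.
\begin{enumerate}
\item[(a)] The functions $h,\psi_1,\psi_2$ take values in $\{0,1\}$, and
$\|h\|^2=\Lambda\qb{k}{t}$. We call the $t$-spaces in the support of $h$
\emph{uncovered}.
\item[(b)] For $U\in\C_k$ and $W\in\C_{k+1}\cup\C_{k+2}$, we have
$\dim(U^\perp\cap W^\perp)<t$. So $Rh=R_0$ on the supports of $\psi_1$ and
$\psi_2$.
\item[(c)] For $W\in\C_{k+2}$ and any other $W'\in\C_{k+1}\cup\C_{k+2}$, we have
$\dim(W^\perp\cap W'^\perp)<t-1$. So $\psi_1\perp\psi_2$ and
$D\psi_1\perp D\psi_2$. Moreover $D\psi_2=[\delta-1]\chi$, where $\chi$ is the
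characteristic function of the $(t-1)$-spaces lying in some $W^\perp$ with
$W\in\C_{k+2}$.
\end{enumerate}

\begin{Lemma}\label{sdp}
Let
\[
c_1=\frac{R_0}{R_1}>\sqrt q,\qquad
c_2=\frac{[k+1]^2[\delta-1]}{[k]\big(q^t[\delta]^2+[t][\delta-1]\big)} .
\]
If $x_k\geq x_{k+1}$, then $\Lambda\geq c_1x_{k+1}+c_2x_{k+2}$. Moreover,
\begin{equation}\label{c2}
1-c_2=\frac{q^{t+2\delta-2}[t]}{[k]\big(q^t[\delta]^2+[t][\delta-1]\big)}
\leq q^{1-\delta}.
\end{equation}
\end{Lemma}

\begin{proof}
By (b), $\langle h,R\psi_i\rangle=R_0\|\psi_i\|^2$. By (c), $R\psi_1\perp R\psi_2$.
So Bessel's inequality gives
\begin{equation}\label{bessel}
\Lambda\qb{k}{t}\geq\frac{R_0^2\|\psi_1\|^4}{\|R\psi_1\|^2}
+\frac{R_0^2\|\psi_2\|^4}{\|R\psi_2\|^2},
\end{equation}
where a term with $\psi_i=0$ is omitted. By (c) again,
\[
\|\psi_2\|^2=x_{k+2}\qb{k}{t}\frac{[\delta-1]}{[k]},\qquad
\|R\psi_2\|^2=\Big(q^t+\frac{[t][\delta-1]}{[\delta]^2}\Big)\|\psi_2\|^2 .
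\]
So the second term of \eqref{bessel} equals $c_2x_{k+2}\qb{k}{t}$.

The mean of $\psi_1$ is $r=x_{k+1}/B$. By Lemma \ref{R},
$\|R\psi_1\|^2\leq\theta R_0^2\|\psi_1\|^2$ with
$\theta=c_1^{-2}+(1-c_1^{-2})r$. So the first term is at least
$\theta^{-1}x_{k+1}\qb{k}{t}$. Since $\Lambda\leq B-x_{k+1}$, this forces
$r\leq\theta(1-r)$, which is equivalent to $\theta\leq1/c_1$.

The formula for $1-c_2$ is obtained by expanding, with $k+1=t+\delta$. The
estimate follows from $[\delta]\geq q^{\delta-1}$ and
$[t]/[k]\leq q^{1-\delta}$.
\end{proof}

For $q=2$, $n=7$ and $d=4$ we get $1-c_2=16/91$. With $x_5=41$, the lemma then
allows seven words more than $B=381$. This accounts for the value $388$ found in
\cite{HI}.

\subsection{The asymptotic value of $A_q(n,d)$}

\begin{Thm}\label{odd}
If $n$ is odd, $d$ is even and $4\leq d\leq n-3$, then
\[
A_q(n,d)\leq(1+2q^{-d})B .
\]
\end{Thm}

\begin{proof}
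We may assume that $x_k\geq x_{k+1}$ and $|\C|\geq B$. Let
$\beta=B_{k-1}/B<q^{-\delta-1}\leq1/8$. Let $x'$ be the number of words of
dimension outside $\{k-1,\dots,k+2\}$. By \eqref{ratio},
\[
x'\leq2\sum_{j=\delta-1}^{k-2}B_j<\tfrac17q^{-d}B .
\]
We have $x_{k-1},x_{k+2}\leq\beta B$, so $\Lambda\leq x_{k+1}+2\beta B+x'$. Also
$x_{k-1}\leq\beta\Lambda$ by \eqref{packO}. Lemma \ref{sdp} now gives
\[
|\C|\leq B+q^{1-\delta}\beta B-(c_1-1-\beta)x_{k+1}+2\beta^2B+(1+\beta)x' .
\]
Since $c_1>1+\beta$, this is at most $B+(1+\frac12+\frac9{56})q^{-d}B$.
\end{proof}

\begin{Cor}\label{asym}
Let $n$ be arbitrary and $3\leq d\leq2k-2$. Let $\kappa=2$ if $n$ and $d$ are both
odd, and $\kappa=1$ otherwise. Then, with an absolute implied constant,
\[
A_q(n,d)=\kappa\,q^{\lceil n/2\rceil(\lfloor n/2\rfloor-\lceil d/2\rceil+1)}
\big(1+O(q^{-\lceil d/2\rceil})\big).
\]
\end{Cor}

\begin{proof}
For odd $n$ and even $d$, the upper bound follows from Theorem \ref{odd} and
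\eqref{mrd}. The rest follows from known arguments \cite{EV,HKK1}. In the other
cases, summing $x_j\leq B_j$ and using \eqref{ratio} gives the upper bound. For
$\kappa=1$, the lower bound is \eqref{mrd}.

For $\kappa=2$, take a code of distance $2\delta$ and size $M=q^{(k+1)(t+1)}$ in
$\mathcal{G}_q(2k+2,k+1)$. By averaging, there is a non-incident pair of a point
$P$ and a hyperplane $H$ such that at least $2M/(q^{k+1}+1)$ words contain $P$ or
lie in $H$. Their intersections with $H$ form a code of distance $2\delta-1$.
\end{proof}

\section{Bounds from integrality}\label{sec4}

\subsection{The case $n=4\delta-1$}

Here $t=\delta$ and $k=2t-1$, and $R_0=q^t+1$ is an integer. We show that $c_2$
can then be replaced by $1$.

\begin{Thm}\label{two}
Every code of distance $2t\geq4$ in $\F_q^{4t-1}$ satisfies
\[
x_k+x_{k+2}\leq B .
\]
\end{Thm}

\begin{proof}
Let $\E$ and $\Var$ denote mean and variance over $\mathcal{G}_q(n,t)$. We write
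$\psi=\psi_2$ and
\[
\eta=\frac{B-x_k-x_{k+2}}{B},\qquad p=\frac{x_{k+2}}{[2t-1]B},\qquad
\omega=\frac{[t-1]}{[t]},\qquad a=q\omega .
\]
Then $\E h=\eta+[2t-1]p$ and $\E\psi=[t-1]p$. We must show that $\eta\geq0$.
Consider the functions
\[
z=Rh-q^t\psi,\qquad \varphi=D^{\sf T}\chi/[t].
\]
The function $z$ is integer valued, because
$Rh=R_0\one-\sum_{U\in\C_k}\one_{U^\perp}$. The function $\varphi$ takes values in
$[0,1]$, and $\Delta\psi=\omega\varphi$. Both $z$ and $\varphi$ equal $1$ on the
support of $\psi$. Put $\zeta_0=[3t-1]p$. From the identity
\begin{equation}\label{id2}
(q^t+1)[2t-1]=[3t-1]+q^t[t-1]
\end{equation}
and from $\lambda_0=[3t]/[t]$, we get
\[
\zeta:=\E z=\zeta_0+(q^t+1)\eta,\qquad \rho:=\E\varphi=[3t]p\leq1 .
\]

\emph{Two spectral estimates.} On $\one^\perp$ we have
$\Delta^2\preceq\lambda_1\Delta$. So
\[
\Var(\Delta\psi)\leq\lambda_1\big(\E[\psi\,\Delta\psi]-\lambda_0(\E\psi)^2\big)
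=\lambda_1\omega(1-\rho)\,\E\psi .
\]
As $\lambda_1=q[t-1][3t-1]/[t]^2$, this says that
\begin{equation}\label{var1}
\Var(\varphi)\leq a\zeta_0(1-\rho).
\end{equation}
Next let $f=h-R\psi$. Then $Rf=z-\omega\varphi$ and $\E f=\eta+q^{t-1}p$. Using
$h^2=h$ and (b), we find
\[
\E f^2=\E h-2R_0\,\E\psi+(q^t+\omega)\,\E\psi=\eta+q^{2t-2}p/[t].
\]
So Lemma \ref{R} gives
\begin{equation}\label{var2}
\Var(z-\omega\varphi)\leq
R_1^2\Big(\eta+\frac{q^{2t-2}p}{[t]}-(\eta+q^{t-1}p)^2\Big).
\end{equation}

\emph{A nonnegative quantity.} We define
\begin{gather*}
\mu=\frac{[2t][2t-1]^2}{[t]^3[3t-1]},\qquad
\sigma=\frac{[2t-1]^3}{[t]^3[3t-1]},\\
\tau=\frac{2q^{t-1}[2t-1]}{[t][3t-1]},\qquad m=\frac{1-\mu}{a^2}.
\end{gather*}
Since $[2t-1]>q^{t-1}[t]$, we have $0<\tau<\sigma<\mu$. By \eqref{id},
$1-q\omega^2=[2t-1]/[t]^2$. Then \eqref{id2} gives
$\mu=1-q\omega^2+a\tau/2$, and \eqref{id} gives
$\sigma=\omega(1-q\omega^2)+\tau/2$. Consequently,
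\begin{equation}\label{rel}
\mu+a^2m=1,\qquad \tau+2am=2\omega,\qquad a(m-\omega^2)=\sigma-\tau .
\end{equation}
In particular, $m>\omega^2$ and $\mu<1$. Let
\[
\Sigma=\E\Big[z\big(\mu(z-1)+\tau(1-\varphi)\big)\Big]+m\Var(\varphi-az).
\]
As $z$ is an integer, $0\leq\varphi\leq1$ and $\tau<\mu$, the expression in square
brackets is nonnegative everywhere. It is positive unless $z\in\{0,1\}$. So
$\Sigma\geq0$.

\emph{Conclusion.} Expanding $\Sigma$ and using \eqref{rel}, we obtain
\[
\Sigma=\Var(z-\omega\varphi)+(m-\omega^2)\Var(\varphi)
-\mu\zeta(1-\zeta)+\tau\zeta(1-\rho).
\]
We insert \eqref{var1} and \eqref{var2}. In the resulting upper bound, the terms
without $\eta$ are
\[
R_1^2q^{2t-2}p\Big(\frac1{[t]}-p\Big)-\zeta_0\big(\mu(1-\zeta_0)-\sigma(1-\rho)\big).
\]
They cancel: both parts equal $q^{2t-1}[2t-1]^2\,p(1-[t]p)/[t]^3$, because
\[
[2t]-[2t-1]=q^{2t-1},\qquad [2t][3t-1]-[2t-1][3t]=q^{2t-1}[t].
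\]
What remains is
\begin{equation}\label{final}
0\leq\Sigma\leq\eta\,\ell ,
\end{equation}
where
\[
\ell=R_1^2(1-2q^{t-1}p-\eta)-(q^t+1)\big(\mu(1-\zeta-\zeta_0)-\tau(1-\rho)\big).
\]
Suppose that $\eta<0$. We have $\zeta\geq-q^t\,\E\psi\geq-\zeta_0$. Also
$2q^{t-1}p\leq2q^{t-1}/[3t]\leq1/8$ and $R_1^2>q^{2t-1}\geq2q^t$. Hence
$\ell>\frac74q^t-(q^t+1)>0$, which contradicts \eqref{final}.
\end{proof}

\begin{Cor}\label{odddist}
For $t\geq2$ we have
\[
A_q(4t-1,2t-1)\leq2\Big(\lfloor B\rfloor+2+\sum_{j=t}^{2t-3}\lfloor B_j\rfloor\Big).
\]
\end{Cor}

\begin{proof}
By duality it suffices to bound the number of words of odd dimension, which form
a code of distance $2t$. Theorem \ref{two} handles the dimensions $k$ and $k+2$.
For $t\leq j\leq k-2$, exactly one of $j$ and $n-j$ is odd. The remaining
dimensions contribute at most two words.
\end{proof}

\subsection{The bound for $A_q(7,4)$}

For $n=7$ and $d=4$ we have $B=q^8+q^6+q^5+q^4+q^3+q^2+1$.

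\begin{Thm}\label{seven}
For every prime power $q$ we have $A_q(7,4)\leq B+1$, with equality if and only if
a $q$-Fano plane exists. Moreover, $A_q(7,3)\leq2B+2$.
\end{Thm}

\begin{proof}
We start with two lemmas, both about codes of distance $4$ in $\F_q^7$. The first
describes the case of equality in Theorem \ref{two}. The second removes lines and
solids from a large code.

\begin{Lemma}\label{equal}
If $x_3+x_5=B$, then $\C_3$ is contained in a $q$-Fano plane.
\end{Lemma}

\begin{proof}
This is clear if $x_5=0$, so let $x_5>0$. By \eqref{final}, $\Sigma=0$. Thus $z$
takes values in $\{0,1\}$ and $\varphi-az$ is constant. Evaluating on the support
of $\psi$ gives $[2]\varphi=1+qz$. So every line has either one or all of its
points in the support of $\chi$. This support is therefore a hyperplane or the
whole space. It is partitioned into lines and $[2]\nmid[7]$, so it is a hyperplane
$P^\perp$. Hence $x_5=q^4+q^2+1$, and $Rh=q^2\psi+z$ vanishes on the lines not
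contained in $P^\perp$.

Each of these $q^5[6]$ lines thus lies in exactly $q^2+1$ solids $U^\perp$ with
$U\in\C_3$. Such a solid contains $q^2[3]$ of these lines if $P\not\subset U$, and
none otherwise. So the number of planes of $\C_3$ missing $P$ is
$q^3(q^2+1)(q^3+1)=B-x_5=x_3$. This means that all $[6]$ lines through $P$ are
uncovered. There are $[3]x_5-[6]=q^2x_5$ further uncovered lines.

Let $\Gamma$ be the group of all $\gamma\in GL_7(\F_q)$ with $\gamma v-v\in P$ for
all $v$. The maps $\gamma^{-\sf T}$ fix $P^\perp$ pointwise, so they fix $Rh$.
Since $R$ is invertible, Lemma \ref{R} shows that $h$ is $\Gamma$-invariant. In
each plane through $P$, the group $\Gamma$ is transitive on the $q^2$ lines that
miss $P$. So the uncovered lines missing $P$ are exactly those in a family
$\mathcal{E}$ of $x_5$ planes through $P$.

Let a point $P'\neq P$ lie in $e(P')$ planes of $\mathcal{E}$. It is then on
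$1+qe(P')$ uncovered lines. This number is divisible by $q+1$, since $[6]$ is and
since each plane of $\C_3$ through $P'$ covers $q+1$ lines through $P'$. So
$e(P')\geq1$. But $\sum_{P'}e(P')=(q^2+q)x_5=[7]-1$, so $e(P')=1$ for all $P'$.
Hence $\C_3\cup\mathcal{E}$ covers every line exactly once.
\end{proof}

\begin{Lemma}\label{replace}
Let $x_3\geq x_4$ and $M=x_2+x_3+x_4+x_5\geq B$. Then there is a code of distance
$4$ and size $M$ all of whose words have dimension $3$ or $5$.
\end{Lemma}

\begin{proof}
We first show that $x_2,x_4\leq q^2+1$. By assumption $\Lambda\leq x_2+x_4+x_5$,
and $\Lambda\geq(q^3+1)x_2$ by \eqref{packO}. Hence
\begin{equation}\label{small}
x_2\leq q^{-3}(x_4+x_5),\qquad \Lambda\leq(1+q^{-3})(x_4+x_5).
\end{equation}
Also $x_5\leq\lfloor[7]/[2]\rfloor=q^5+q^3+q$. By \eqref{c2},
\[
1-c_2=\frac{q^4}{[3](q^3+q^2+1)}<\frac1{q+2}.
\]
Put $\theta=\frac1{q+2}+q^{-3}\leq\frac38$. Since $c_1\geq\frac32$, Lemma
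\ref{sdp} and \eqref{small} give $(\frac12-q^{-3})x_4\leq\theta x_5$. So
$x_4\leq x_5$.

Let $b=(q^2+1)[3]$ be the number of lines in a solid. We have
$R\psi_1=\sum_{W\in\C_4}\one_W$, and two solids of $\C$ share at most one line. So
$\|R\psi_1\|^2\leq x_4(b+x_4-1)$. Now \eqref{bessel} and \eqref{small} give
\[
G(x_4)\leq\theta x_5,\qquad\text{where}\quad
G(x)=x\Big(\frac{(q^2+1)b}{b+x-1}-1-q^{-3}\Big).
\]
Suppose that $q^2+2\leq x_4\leq x_5$. At the left end of this interval,
\[
G(q^2+2)>(q^2+2)(q^2-1-q^{-3})>q^4>\theta(q^5+q^3+q)\geq\theta x_5 .
\]
At the right end, the inequality $(q^2+1)b>q(b+q^5+q^3+q)$ gives
\[
G(x_5)>(q-1-q^{-3})x_5>\theta x_5 .
\]
As $G$ is concave, this is a contradiction. So $x_4\leq q^2+1$, and then
$x_2\leq q^2+1$ by \eqref{small}.

We now discard the words of dimension $0,1,6,7$, and replace every line and every
solid of $\C$ by a plane incident with it. By parity, lines and solids are at
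distance at least $5$ from $\C_3\cup\C_5$. So we only have to ensure that no two
new planes share a line.

In each solid we choose a plane containing no line of another solid of $\C$. This
excludes at most $q^2(q+1)$ of its $[4]$ planes, so it is possible. Then we treat
the lines $L\in\C_2$ one at a time. At most $2q^2+1$ planes $U$ have been chosen
before, and none of them contains $L$. If a plane through $L$ shares a line with
$U$, then $L+U$ is a solid containing that plane. So at most
$(2q^2+1)(q+1)<[5]$ of the $[5]$ planes through $L$ are excluded.
\end{proof}

We return to the theorem. Let $|\C|\geq B+1$ and, by duality, $x_3\geq x_4$. The
code has at most one word of dimension $\leq1$ and at most one of dimension
$\geq6$. Suppose that it has both. Then $x_2=x_5=0$. If $\{0\}\in\C$, then
$x_3=x_4=0$, which is absurd. So $\C$ contains a point, and all lines through this
point are uncovered. Hence $\Lambda\geq[6]/[3]\geq9$. Lemma \ref{sdp} gives
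$x_4\leq\frac23\Lambda$, so $|\C|\leq B-\Lambda/3+2<B$, a contradiction.

Therefore $M\geq|\C|-1\geq B$. By Lemma \ref{replace} and Theorem \ref{two}, we
get $M=B$ and $|\C|=B+1$. By Lemma \ref{equal}, a $q$-Fano plane exists.
Conversely, a $q$-Fano plane together with $\F_q^7$ is a code of distance $4$ and
size $B+1$. The bound for $A_q(7,3)$ follows from \eqref{parity}.
\end{proof}

\subsection{Large distances}

We recall two results. The Johnson bound \cite{XF,EV} states that
\[
A_q(n,j,2\delta)\leq\frac{[n]}{[j]}A_q(n-1,j-1,2\delta).
\]
N\u{a}stase and Sissokho \cite{NS} proved that
$A_q(2\delta+t,\delta,2\delta)=q^{\delta+t}+1$ if $\delta>[t]$. Fix $q$ and $t$,
and let $k\to\infty$ with $\delta=k-t+1$. Applying the Johnson bound $t-1$ times
gives the first of the estimates
\begin{equation}\label{expand}
\begin{aligned}
A_q(n,k,2\delta)&\leq q^{t(k+1)}+[t]\,q^{(t-1)(k+1)}+O(q^{(t-2)k}),\\
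B&=q^{t(k+1)}+q[t]\,q^{(t-1)(k+1)}+O(q^{(t-2)k}).
\end{aligned}
\end{equation}
Bounding $x_{k+2}$ separately would add $q^{t-1}$ to the coefficient $[t]$. We
show that all the other dimensions together add less than $1$.

\begin{Thm}\label{large}
Fix $q$ and $t\geq2$. As $k\to\infty$,
\[
A_q(2k+1,2k-2t+2)\leq q^{t(k+1)}+\big([t]+1-q^{-t}\big)q^{(t-1)(k+1)}
+O\big(q^{(t-3/2)k}\big).
\]
Twice this bound holds for $A_q(2k+1,2k-2t+1)$.
\end{Thm}

\begin{proof}
Let $Z=q^k$; implied constants depend on $q$ and $t$. Let $\C$ be an optimal code
with $x_k\geq x_{k+1}$. By \eqref{ratio} and \eqref{mrd},
$\Lambda\leq x_{k+1}+O(Z^{t-1})$. Lemma \ref{sdp} then shows that $\Lambda$ and
$y=x_{k+1}+x_{k+2}$ are $O(Z^{t-1})$. By \eqref{ratio} and \eqref{packO},
\[
|\C|=x_k+y+O(Z^{t-2}).
\]

Let $u(W)$ be the number of uncovered $t$-spaces in $W$. If $W\in\C_{k+1}$, all
its $t$-subspaces are uncovered, so $u(W)\geq q^t\qb{k}{t}$.

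Now let $W\in\C_{k+2}$. Iterating
$q^i\qb{j-1}{i}=\qb{j}{i}-\qb{j-1}{i-1}$, we find constants $\gamma_i$, depending
only on $q$ and $t$, such that $\gamma_t=1$ and
\[
q^t\qb{j-1}{t}=\sum_{i=0}^t\gamma_i\qb{j}{i}\qquad(j\geq1).
\]
For an $i$-space $A$, let $(e_if)(A)=\qb{k-i}{t-i}^{-1}\sum_{T\supset A}f(T)$. Then
\[
q^t\langle Rf,\one_{W^\perp}\rangle
=\sum_{i=0}^t\gamma_i\sum_{\substack{A\subset W\\ \dim A=i}}(e_if)(A).
\]
Indeed, for $f=\one_U$ with $\dim U=k$ this is the previous identity with
$j=\dim(U\cap W)$, and these functions span the space. We take $f=h$. By (b), the
left hand side is $q^tR_0\qb{k-1}{t}=(q^t+O(1/Z))\qb{k}{t}$. On the right hand
side, the term $i=t$ is $u(W)$.

To bound the terms with $i<t$, let $N(A)$ be the number of $W\in\C_{k+2}$
containing the $i$-space $A$. Two words of $\C_{k+1}\cup\C_{k+2}$ meet in
dimension at most $t+1$. Hence
\[
\sum_AN(A)^2=O(yZ^i+y^2)=O(Z^{2t-2}).
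\]
Moreover, $0\leq e_ih=O(Z^{t-i})$ and $\sum_A(e_ih)(A)=\Lambda\qb{k}{i}$, so
$\sum_A(e_ih)(A)^2=O(Z^{2t-1})$. By the Cauchy--Schwarz inequality,
$\sum_AN(A)(e_ih)(A)=O(Z^{2t-3/2})$. Altogether,
\[
\sum_{W\in\C_{k+1}\cup\C_{k+2}}u(W)\geq q^ty\qb{k}{t}-O(Z^{2t-3/2}).
\]
Two of these words share $O(1)$ subspaces of dimension $t$. So the left hand side
is at most $\Lambda\qb{k}{t}+O(y^2)$. As $\qb{k}{t}$ has order $Z^t$, we get
$y\leq q^{-t}\Lambda+O(Z^{t-3/2})$, and hence
\[
|\C|\leq(1-q^{-t})A_q(n,k,2\delta)+q^{-t}B+O(Z^{t-3/2}).
\]
We conclude with \eqref{expand} and \eqref{parity}.
\end{proof}

\section{Numerical results}\label{sec5}

For $t=2$, the idea behind Theorem \ref{large} gives explicit bounds. Let $q=2$,
$k\geq5$ and $d_S(\C)\geq2k-2$. By \cite{NS}, a point lies in at most
$r=2^{k+1}+1$ words of $\C_k$. So $x_k\leq x^*:=\lfloor[n]r/[k]\rfloor$.

Each word of $\C_k$ meets $W\in\C_{k+2}$ in a point or a line. Counting incidences
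with the points of $W$, we see that $W$ contains at least
\[
w=\qb{k+2}{2}-\frac{[k+2]r-x_k}{2}
\]
uncovered lines. There are $u=\qb{n}{2}-\qb{k}{2}x_k$ uncovered lines in total,
and two words of $\C_{k+2}$ share at most $7$ lines. So, if $w>0$ and $x=x_{k+2}$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
xw^2-u\big(w+7(x-1)\big)\leq0 .
\end{equation}
We use the following values, where $x_{\max}=\lfloor B_{k+2}\rfloor$.
\[
\begin{array}{r|r|r|r}
k&x^*&x_0&x_{\max}\\\hline
5&4292&104&136\\
6&16772&127&264\\
7&66308&219&520
\end{array}
\]
Suppose that $x_k+x\geq x^*+x_0$. After deleting words of $\C_{k+2}$, we have
$x_k=x^*+x_0-x$ with $x_0\leq x\leq x_{\max}$. On this interval $w>0$, and the left
hand side of \eqref{cs} is a concave cubic in $x$ which is positive at both ends.
This is a contradiction, so $x_k+x_{k+2}<x^*+x_0$.

Now consider a code of distance $2k-3$ and its words of dimension congruent to $k$
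modulo $2$. At most one has dimension $\leq k-2$. At most one has dimension
$\geq k+4$, and if there is one, then $x_{k+2}=0$. So there are at most $x^*+x_0$
such words. By duality, $A_2(2k+1,2k-3)\leq2(x^*+x_0)$.

Table 1 compares our bounds with those from semidefinite programming. To the best
of our recollection, the update in \cite{HI} lowers the three entries with
$n=11,13$ only to $660265$, $8844$ and $34058$; we have not rechecked these three
figures.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{r|rl|r|l}
\textbf{parameter}&\multicolumn{2}{c|}{\textbf{SDP}}&\textbf{new}&\textbf{obtained from}\\\hline
$A_2(7,4)$&388&\cite{HI}&382&Theorem \ref{seven}\\
$A_3(7,4)$&7696&\cite{HI}&7652&Theorem \ref{seven}\\
$A_4(7,4)$&71157&\cite{HI}&70994&Theorem \ref{seven}\\
$A_5(7,4)$&410585&\cite{HI}&410152&Theorem \ref{seven}\\
$A_2(7,3)$&776&\cite{BPV}&764&Theorem \ref{seven}\\
$A_2(11,5)$&660285&\cite{BPV}&658084&Corollary \ref{odddist}\\
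$A_2(11,7)$&8990&\cite{BPV}&8792&inequality \eqref{cs}\\
$A_2(13,9)$&34306&\cite{BPV}&33798&inequality \eqref{cs}\\
$A_2(15,11)$&134095&\cite{BPV}&133054&inequality \eqref{cs}
\end{tabular}
\end{center}
\caption{Upper bounds for the subspace distance}
\end{table}

\begin{Rem}
By Theorem \ref{seven}, lowering any of the first four new entries is equivalent
to proving that the corresponding $q$-Fano plane does not exist.
\end{Rem}

\end{document}
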